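# The sharp uniqueness threshold for nonlinear diffusion with a rough drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hölder regularity of the drift needed for uniqueness in $\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho V)$. Bounded energy solutions are unique for every $V\in L^\infty_tC^\alpha_x$ if and only if $d=1$ or $\alpha\ge 1-2/m$. For $0<m\le2$ a square integrable drift suffices, and the result covers the unbounded fast diffusion solutions constructed by Hwang, Kang and Kim. Below the threshold we construct a gradient drift and two continuous solutions that start from the same datum and end with disjoint supports. In $\mathbb R^d$, $d\ge3$, uniqueness fails even for a time-independent gradient drift and a smooth compactly supported datum.

## 1. Introduction

Let $m>0$, and let $\Omega$ be $\mathbb R^d$ or a bounded Lipschitz domain. We study
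$$
\partial_t\rho=\operatorname{div}F_\rho,\qquad F_\rho:=\nabla\rho^m-\rho V\qquad\text{in }\Omega_T=(0,T)\times\Omega, \tag{1}
$$
with no-flux boundary conditions and datum $0\le\rho_0\in L^1(\Omega)$. The subscript "loc" refers to bounded subsets, so it can be ignored when $\Omega$ is bounded. Hölder norms include the supremum norm.

A *weak solution* is a function $0\le\rho\in L^\infty(0,T;L^1)$ with $\rho^m,\rho V\in L^1(\Omega_T)$ and $\nabla\rho^m\in L^1_{\rm loc}$ such that, for a.e. $t$,
$$
\int\rho(t)\varphi=\int\rho_0\varphi-\int_0^t\!\!\int F_\rho\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^1_c(\overline\Omega). \tag{2}
$$
We call a weak solution

- a *bounded energy solution* if $\rho\in L^\infty(\Omega_T)$ and $\nabla\rho^m\in L^2(\Omega_T)$;
- an *$L^q$-weak solution*, following [HKK1–3], if $\rho\in L^\infty_tL^q_x$ and $\nabla\rho^{(q+m-1)/2}\in L^2(\Omega_T)$;
- *admissible* if, for some $\sigma>0$ with $\sigma\ge\frac12-\frac1d$,
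$$
\nabla\rho^\sigma\in L^2_{\rm loc}(\Omega_T),\qquad \frac{F_\rho}{1+\rho^\sigma}\in L^2_{\rm loc}(\Omega_T). \tag{3}
$$

Admissibility is only an integrability condition; no entropy inequality is imposed. If $V\in L^2_{\rm loc}$, every bounded energy solution is admissible, with $\sigma=\max(m,1)$.

### Previous results

Weak solutions exist under integrability assumptions on $V$ alone. See Kim and Zhang [KZ] and Hwang, Kang and Kim [HKK1, HKK2] for $m>1$, and [HKK3] for $m<1$. The known uniqueness results require much more.

- Kim and Zhang prove uniqueness of bounded solutions for $m>1$ and bounded Lipschitz $V=V(x)$. For $V\in L^p$, $p\ge2$, they prove $L^1$ contraction when $1<m<1+2/p$, provided the difference of the two solutions has its time derivative in $L^1$. They state that uniqueness of weak solutions is open when $V$ is not $C^1$ [KZ, §1].
- Hwang, Kang and Kim prove uniqueness of $L^m$-weak solutions when $m>1$ and $\nabla V\in L^1_tL^\infty_x$. They leave open whether this hypothesis can be dropped [HKK1, §2.2]. The fast diffusion paper [HKK3] has no uniqueness result.
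- Fehrman and Gess [FG] prove well-posedness for the flux $\rho^{m/2}g$ with $g\in L^2$. This is (1) exactly when $m=2$.
- Barbu and Röckner [BR] treat bounded drifts when the transported quantity is a Lipschitz function of the diffused one. For (1) this fails at $\rho=0$ whenever $m>1$.

The classical $L^1$ theory for fluxes without rough dependence on $(t,x)$ is due to Alt and Luckhaus [AL], Otto [O] and Carrillo [C]. The square-root continuity condition on the flux in [AL, O] corresponds to $m\le2$.

### New results

**Theorem 1 (uniqueness).** *Let $m>0$ and $V\in L^2_{\rm loc}(\Omega_T)$. If $m>2$, put $\alpha=1-2/m$ and assume also one of the following:*

*(a) $V\in L^2(0,T;C^\alpha_{\rm loc})$;*

*(b) $V\in L^2(0,T;H^\alpha_{\rm loc})$;*

*(c) $\operatorname{div}V\in L^1_{\rm loc}(\Omega_T)$ and $V\cdot n=0$ on $\partial\Omega$ in the weak sense.*

*Then any two admissible solutions satisfy*
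$$
\int(u(t)-v(t))_+\le\int(u_0-v_0)_+\qquad\text{for a.e. }t. \tag{4}
$$

**Theorem 2 (non-uniqueness).** *Let $d\ge2$, $m>2$ and $0<\alpha<1-2/m$. For every $\Omega$ and $T$ there are a potential $\Phi\in C^{1,\alpha}([0,T]\times\overline\Omega)$ and two weak solutions $u,v$ of (1) with $V=\nabla\Phi$ such that:*

- *$\Phi,u,v$ vanish outside a compact subset of $\Omega$;*
- *$u^{m/2},v^{m/2}\in C^1([0,T]\times\overline\Omega)$;*
- *$u(0)=v(0)$ is a $C^{1,1}$ probability density, while $u(T)$ and $v(T)$ have disjoint supports.*

These are bounded energy solutions, and they are $L^q$-weak solutions for every $q\ge1$. They solve a continuity equation with a bounded velocity, so they are also Lipschitz curves in every Wasserstein space.

**Theorem 3 (time-independent potentials).** *Let $\Omega=\mathbb R^d$, $d\ge3$, $m>2$ and $0<\alpha<1-2/m$. There are a time-independent drift $V=\nabla\Phi\in C^\alpha(\mathbb R^d)$ and a datum $\rho_0\in C_c^\infty(\mathbb R^d)$ for which (1) has two distinct global solutions. On every finite time interval both are bounded energy solutions and $L^m$-weak solutions, and both are continuous with values in $L^1$.*

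Theorems 2 and 3 answer the uniqueness questions of [HKK1] and [KZ] in the negative. Together with Theorem 1 and a one-dimensional argument, they give the exact threshold, endpoint included.

**Corollary 4.** *Let $m>0$, $d\ge1$ and $0\le\alpha\le1$. Bounded energy solutions are determined by their data for every $V\in L^\infty(0,T;C^\alpha(\overline\Omega))$ if and only if*
$$
d=1\qquad\text{or}\qquad\alpha\ge1-\frac2m .
$$

**Corollary 5 (fast diffusion).** *Let $\Omega$ be bounded, $d\ge2$, $1-\frac1d<m<1$ and $q\ge1$. Let $V\in L^{q_2}_tL^{q_1}_x$ with*
$$
\frac d{q_1}+\frac{2+d(m-1)}{q_2}\le1+d(m-1). \tag{5}
$$
*Then (4) holds for all $L^q$-weak solutions with $\nabla\rho^m\in L^2(\{\rho<1\})$.*

The last condition is automatic if $q\le m+1$. It also follows from the bound $\iint|\nabla\rho^m|^2/\rho<\infty$ proved in [HKK3]. Condition (5) contains the drift classes of [HKK3, Theorems 2.6 and 2.8]. So the solutions in those theorems are unique in the class in which they are constructed.

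We do not decide the case of time-independent drifts in dimension two below the threshold.

### The mechanism

The following heuristic is not used in the proofs. Two solutions can separate only if a positive amount of mass passes through arbitrarily small densities. Passing mass at unit rate through density $\delta$ requires a time scale $\delta$. A $C^\alpha$ field acts that fast on lengths $\ell$ with $\ell^{1-\alpha}\approx\delta$. It dominates the diffusion there if $\delta^{m-1}\delta\ll\ell^2$, that is, if $\alpha<1-2/m$.

Our counterexample dilutes the mass to zero density and then collects it in either of two places. The self-similar recursion with asynchronous motion is inspired by the work of Bruè, Colombo and Kumar [BCK] on linear transport. In the uniqueness proof, the idea of cutting off small and large densities comes from the theory of renormalized and kinetic solutions, in particular [FG].

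## 2. A chain rule for pairs of solutions

**Lemma 6.** *Let $u,v$ be admissible solutions, and let $\Pi$ be the projection onto an interval $[a_0,a_1]\subset(0,\infty)$. Let $\Psi\in C^{1,1}([0,\infty)^2)$ satisfy $\Psi(a,b)=\Psi(\Pi a,\Pi b)$. For $\varphi\in C_c^1(\overline\Omega)$, and every $t$ at which (2) holds for both solutions,*
$$
\Big[\int\varphi\,\Psi(u,v)\Big]_0^t=-\int_0^t\!\!\int \Big(F_u\cdot\nabla\big(\varphi\Psi_a(u,v)\big)+F_v\cdot\nabla\big(\varphi\Psi_b(u,v)\big)\Big).
$$

*Proof.* Let $\sigma,\sigma'$ be the exponents of $u,v$ in (3). By Poincaré's inequality and the bound in $L^\infty_tL^1_x$, the function $w=u^\sigma$ lies in $L^2_tH^1_{\rm loc}$. If $\Omega$ is bounded, extend $w$ to a nonnegative element of $L^2_tH^1(\mathbb R^d)$. Do the same for $v^{\sigma'}$. Note that $\Psi_a$ is a bounded Lipschitz function of $(a^\sigma,b^{\sigma'})$ and vanishes for $a\ge a_1$.

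Let $\omega_\varepsilon$ be a standard mollifier, positive on $B_\varepsilon$. For $x,y\in\Omega$ put
$$
k(x,y)=\frac{\omega_\varepsilon(x-y)}{\int_\Omega\omega_\varepsilon(x-y')\,dy'},\qquad \mu(y)=\int_\Omega k(x,y)\,dx,\qquad u_\varepsilon(y)=\frac1{\mu(y)}\int_\Omega k(x,y)u(x)\,dx .
$$
The cone condition gives $C^{-1}\le\mu\le C$ and $k+\varepsilon|\nabla_xk|\le C\varepsilon^{-d}$. Away from $\partial\Omega$ this is the usual mollification.

Testing (2) with $k(\cdot,y)$ and using the ordinary chain rule in $t$, we get
$$
\Big[\int\varphi\,\Psi(u_\varepsilon,v_\varepsilon)\mu\Big]_0^t=-\int_0^t\!\!\int\big( F_u\cdot\nabla\phi_\varepsilon+F_v\cdot\nabla\tilde\phi_\varepsilon\big). \tag{6}
$$
Here
$$
\phi_\varepsilon(x)=\int_\Omega k(x,y)\,\varphi(y)\,\Psi_a(u_\varepsilon(y),v_\varepsilon(y))\,dy,
$$
and $\tilde\phi_\varepsilon$ is defined in the same way with $\Psi_b$. The left side of (6) has the required limit, and $\phi_\varepsilon\to\phi:=\varphi\Psi_a(u,v)$ in $L^2$.

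By symmetry it suffices to show that $(1+w)\nabla\phi_\varepsilon$ is bounded in $L^2(\Omega_T)$. It then converges weakly to $(1+w)\nabla\phi$, and (3) lets us pass to the limit in (6).

Fix a time and $x\in\Omega$. Let $c$ be the mean of $w$ on $B=B_{2\varepsilon}(x)$. Let $X_u=\varepsilon\big(|B|^{-1}\int_B|\nabla w|^2\big)^{1/2}$, and define $X_v$ likewise. We claim that
$$
|u_\varepsilon(y)^\sigma-c|\le CX_u\qquad\text{for }y\in\Omega\cap B_\varepsilon(x). \tag{7}
$$
Indeed, $u_\varepsilon(y)=\int w^{1/\sigma}dP$ for a probability measure $P$ on $B$ with density at most $C\varepsilon^{-d}$.

If $\sigma\le1$, the left side of (7) is at most $\|w-c\|_{L^{1/\sigma}(P)}$. The Sobolev–Poincaré inequality applies because $\sigma\ge\frac12-\frac1d$.

If $\sigma>1$, put $e=\int|w-c|\,dP\le CX_u$. Jensen's inequality gives $u_\varepsilon(y)^\sigma\le c+e$. For $c>0$ we have $w^{1/\sigma}\ge c^{1/\sigma}(1-|w-c|/c)$, so $u_\varepsilon(y)^\sigma\ge c(1-e/c)_+^\sigma\ge c-\sigma e$. This proves (7).

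Since $\int_\Omega\nabla_xk(x,y)\,dy=0$, estimate (7) and its analogue for $v$ give
$$
\varepsilon|\nabla\phi_\varepsilon(x)|\le C\min\{1,\ \varepsilon+X_u+X_v\}.
$$
If $\nabla\phi_\varepsilon(x)\ne0$, then $u_\varepsilon(y)\le a_1$ for some $y\in\Omega\cap B_\varepsilon(x)$, and hence $c\le C(1+X_u)$. Therefore
$$
(1+w)|\nabla\phi_\varepsilon|\le C\varepsilon^{-1}\big(\varepsilon+X_u+X_v+|w-c|\big).
$$
The right side is bounded in $L^2_{\rm loc}(\Omega_T)$, and the supports of the $\phi_\varepsilon$ stay in a bounded set. ∎

**Remark 7.** A bounded admissible solution has a weakly-∗ continuous representative, for which (2) holds at every $t$. Applying the lemma to $\Psi(u)$ and $\Psi(u)^2$ shows that $\Psi(u)\in C_tL^2_{\rm loc}$. Such $\Psi$ approximate the identity uniformly on bounded sets, and mass is conserved. Hence $u\in C([0,T];L^1)$.

## 3. Uniqueness

**Lemma 8.** *Under the hypotheses of Theorem 1, for $0<r\le1$ one can write $V=A_r+r^{(m-2)/2}R_r$ with the following properties. The family $\{|R_r|^2\}$ is uniformly integrable on bounded sets, and*
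$$
\Big|\iint\varphi A_r\cdot\nabla g\Big|\le C_\varphi\,r^{-1}\|g\|_\infty
$$
*for all $\varphi\in C^1_c(\overline\Omega)$ and all bounded $g$ with $\nabla g\in L^2_{\rm loc}$.*

*Proof.* If $m\le2$, take $A_r=0$. In case (c), take $A_r=V$ and integrate by parts.

In cases (a) and (b), extend $V$ to $\mathbb R^d$ and let $A_r=\omega_\varepsilon*V$ with $\varepsilon=r^{m/2}$. Then $\varepsilon^\alpha=r^{(m-2)/2}$ and $\varepsilon^{\alpha-1}=r^{-1}$. On bounded sets, $\|A_r\|_{L^2_tH^1_x}\le C\varepsilon^{\alpha-1}$. Integration by parts and the trace theorem give the stated bound.

In case (a), $|R_r|$ is bounded by a multiple of a local Hölder norm of $V(t)$, which lies in $L^2(0,T)$. In case (b), $R_r$ depends continuously on $r$ and tends to $0$ in $L^2_{\rm loc}$ as $r\to0$, so the family is precompact in $L^2_{\rm loc}$. Either property gives uniform integrability. ∎

### Proof of Theorem 1

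Fix $0\le\varphi\in C_c^\infty(\overline\Omega)$ and a time $t$ as in Lemma 6. Double integrals are over $(0,t)\times\Omega$.

For small $\delta>0$, let $h$ vanish outside $[\delta,2/\delta]$, equal $1$ on $[2\delta,1/\delta]$, and interpolate linearly on the two remaining intervals. Put
$$
H(s)=\int_0^sh,\qquad G(s)=\frac1\delta\int_0^sa\,\mathbf 1_{(\delta,2\delta)}(a)\,da,\qquad e_\rho=\frac m\delta\,\rho^{m-1}|\nabla\rho|^2\,\mathbf 1_{\{\delta<\rho<2\delta\}} .
$$
Here $\nabla\rho$ is the gradient of a truncation of $\rho$ away from $0$ and $\infty$; it lies in $L^2_{\rm loc}$. For $\rho\in\{u,v\}$, as $\delta\to0$,
$$
\nabla h(\rho)\cdot F_\rho=e_\rho-V\cdot\nabla G(\rho)+o(1)\qquad\text{in }L^1_{\rm loc}. \tag{8}
$$
Indeed, the remainder is bounded by $C\,\mathbf 1_{\{\rho>1/\delta\}}|\nabla\rho^\sigma||F_\rho|/(1+\rho^\sigma)$.

**Step 1: the terms at small density vanish.** Let $D=\iint\varphi(e_u+e_v)$. Let $g$ be any of $G(u)$, $G(v)$ and $(G(u)-G(v))_+$. We claim that
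$$
D\to0\quad\text{and}\quad\iint\varphi V\cdot\nabla g\to0\qquad\text{as }\delta\to0. \tag{9}
$$
We have $0\le g\le2\delta$ and $|\nabla g|^2\le C\delta^{2-m}(e_u+e_v)$. Also, $\varphi\nabla g$ vanishes outside
$$
E_\delta=\{\varphi>0\}\cap\big(\{\delta<u<2\delta\}\cup\{\delta<v<2\delta\}\big),
$$
and $|E_\delta|\to0$. Fix $\Lambda\ge1$ and use Lemma 8 with $r=\Lambda\delta$. The powers of $\delta$ cancel, and
$$
\Big|\iint\varphi V\cdot\nabla g\Big|\le\frac C\Lambda+C\Lambda^{\frac{m-2}2}\|R_{\Lambda\delta}\|_{L^2(E_\delta)}D^{1/2}=\frac C\Lambda+o(1)D^{1/2}. \tag{10}
$$

Now apply Lemma 6 to $H(\rho)$ and compare with (2):
$$
\iint\varphi\,\nabla h(\rho)\cdot F_\rho=\Big[\int\varphi\,(\rho-H(\rho))\Big]_0^t+\iint(1-h(\rho))F_\rho\cdot\nabla\varphi .
$$
The right side tends to zero by dominated convergence, since $F_\rho=0$ a.e. on $\{\rho=0\}$. By (8) and (10),
$$
D\le C/\Lambda+o(1)(1+D^{1/2}).
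$$
Letting $\delta\to0$ and then $\Lambda\to\infty$ proves (9).

**Step 2: comparison.** Put $Z=H(u)-H(v)$ and $Y=h(u)F_u-h(v)F_v$. Let $\eta\in C^2(\mathbb R)$ satisfy $\eta=0$ on $(-\infty,0]$, $\eta'=1$ on $[\varepsilon,\infty)$, and $0\le\eta''\le2/\varepsilon$. Lemma 6 gives
$$
\begin{aligned}
\Big[\int\varphi\,\eta(Z)\Big]_0^t={}&-\iint\varphi\,\eta''(Z)\nabla Z\cdot Y-\iint\eta'(Z)\,Y\cdot\nabla\varphi\\
&-\iint\varphi\,\eta'(Z)\big(\nabla h(u)\cdot F_u-\nabla h(v)\cdot F_v\big).
\end{aligned}\tag{11}
$$

Let $\Pi$ be the projection onto $[\delta,2/\delta]$. Then
$$
Y=m(\Pi u)^{m-1}\nabla Z+Y',\qquad|Y'|\le C_\delta|\Pi u-\Pi v|\,\big(|\nabla H(v)|+|V|\big).
$$
On $[\delta,2/\delta]$, the function $h$ is at least $c_\delta$ times the distance to the endpoints. Hence $|\Pi u-\Pi v|^2\le C_\delta|Z|$. By Young's inequality, the first term on the right of (11) is at most
$$
C_\delta\iint_{\{0<Z<\varepsilon\}}\varphi\,\big(|\nabla H(v)|^2+|V|^2\big),
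$$
which tends to $0$ as $\varepsilon\to0$.

Next, $\{G(u)>G(v)\}\subset\{Z>0\}\subset\{G(u)\ge G(v)\}$. So, almost everywhere,
$$
\mathbf 1_{\{Z>0\}}\nabla(G(u)-G(v))=\nabla(G(u)-G(v))_+ .
$$
By (8) and (9), the last term of (11) tends to zero when first $\varepsilon\to0$ and then $\delta\to0$. Dominated convergence in the other terms yields
$$
\Big[\int\varphi\,(u-v)_+\Big]_0^t\le-\iint\big(\nabla(u^m-v^m)_+-(u-v)_+V\big)\cdot\nabla\varphi .
$$
If $\Omega$ is bounded, take $\varphi=1$. If $\Omega=\mathbb R^d$, integrate the first term by parts, take cutoffs $\varphi(x/R)$, and let $R\to\infty$. This proves (4). ∎

### Proof of Corollary 5

Condition (5) forces $q_1,q_2>2$, so $V\in L^2$. We check (3) with $\sigma=(q+m-1)/2$, which satisfies $\sigma\ge m/2>\frac12-\frac1d$.

On $\{\rho\ge1\}$ we have $|\nabla\rho^m|/\rho^\sigma\le C|\nabla\rho^\sigma|$. On $\{\rho<1\}$, $\nabla\rho^m$ is square integrable by hypothesis. It remains to treat $\rho V$.

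The function $z=\max(\rho,1)^{m/2}$ lies in $L^\infty_tL^{2/m}_x\cap L^2_tH^1_x$. The Gagliardo–Nirenberg inequality gives
$$
\|z\|_{s}\le C\|z\|_{H^1}^\theta\|z\|_{2/m}^{1-\theta},\qquad\theta=\frac m{2-m}\Big(1-\frac2{q_2}\Big),\qquad\frac1s=\frac m2-\theta\,\frac{2+d(m-1)}{2d}.
$$
Condition (5) is equivalent to $\frac1s\le\frac m{2-m}\big(\frac12-\frac1{q_1}\big)$. Thus $z^{(2-m)/m}\in L^{r_2}_tL^{r_1}_x$ with $\frac1{r_i}=\frac12-\frac1{q_i}$. It follows that
$$
\frac{\rho|V|}{1+\rho^\sigma}\le|V|\,z^{(2-m)/m}\in L^2,
$$
and Theorem 1 applies. ∎

### Proof of Corollary 4

Given Theorems 1 and 2, only $d=1$ remains. We show that $V\in L^1_tL^\infty_x$ suffices there.

Let $u,v$ be bounded energy solutions with the same datum, and let $W(t)=\int_0^t(F_u-F_v)\,ds$. Then $W\in W^{1,1}(0,T;L^2)$. By (2), $W(t)\in H^1_0$ and $W_x=u-v$; in particular $W$ is bounded. For even $p$,
$$
\frac1p\frac d{dt}\int W^p=-(p-1)\int W^{p-2}(u-v)(u^m-v^m)-\int VW^{p-1}W_x .
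$$
The first term on the right is nonpositive, so
$$
\|W(t)\|_p\le\int_0^t\|V\|_\infty J_p\,ds,\qquad J_p=\int\Big(\frac{|W|}{\|W\|_p}\Big)^{p-1}|W_x|,
$$
where $J_p=0$ if $W\equiv0$. Hölder's inequality gives $J_p\le\|W_x\|_p\le C$.

For a.e. time, $W_x$ is continuous, because $u^m,v^m\in H^1$. It vanishes where $|W|$ is maximal. Suppose $W\not\equiv0$, and let $S_\varepsilon$ be the compact set $\{|W|\ge(1-\varepsilon)\|W\|_\infty\}$. The contribution of its complement to $J_p$ tends to zero as $p\to\infty$. Hence
$$
\limsup_{p\to\infty} J_p\le\sup_{S_\varepsilon}|W_x|,
$$
and the right side tends to $0$ with $\varepsilon$. Dominated convergence gives $W=0$. ∎

## 4. Non-uniqueness: proof of Theorem 2

Fix $d\ge2$, $m>2$ and $0<\alpha<1-2/m$, and let $Q=(-1,1)^d$. We first construct two solutions of a continuity equation. We then add a potential that cancels the pressure of both at once.

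We use one elementary fact. If $0\le f\in W^{2,\infty}(\mathbb R^N)$, then $|\nabla f|^2\le Cf$. Therefore $f^\nu\in W^{2,\infty}$ for every $\nu\ge1$.

### 4.1 Moving and splitting blobs

Let $b(x)=2\cos^2(\pi x)\,\mathbf 1_{[-1/2,1/2]}(x)$. A *blob* is a function
$$
M\prod_i\ell_i^{-1}\,b\big((x_i-c_i)/\ell_i\big)
$$
whose mass $M$ is an integer power of $2$. Its support is a closed box.

A *motion* on a compact time interval $I$ is a pair $(f,w)$ of functions on $\mathbb R\times\mathbb R$ with
$$
\partial_tf+\partial_x(fw)=0,\qquad0\le f\in W^{2,\infty}(\mathbb R^2),\qquad w\in C^\infty(\mathbb R;C^\alpha(\mathbb R)),\qquad w=0\ \text{ for }t\notin I.
$$
Motions can be rescaled and reversed in time.

**Lemma 9.** *(i) Any two one-dimensional blobs of equal mass are joined by a motion whose density stays in the convex hull of their supports.*

*(ii) There is a motion, with density supported in $[-1,1]$, that takes $b$ to the sum of two blobs of mass $\frac12$ with disjoint supports.*

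*Proof.* (i) Interpolate the centre $c$ and the length $\ell$ using one smooth step function of time. Take $w=\dot c+\dot\ell\,(x-c)/\ell$, cut off for large $|x|$.

(ii) Choose a smooth $s:\mathbb R\to[0,1]$ with these properties:

- $s$ vanishes only at $t=\frac12$, and $s=e^{-1/|t-1/2|}$ near that point;
- $s=1$ for $t\le0$;
- $s\le\frac12$ for $t\ge\frac12$, and $s=\frac12$ for $t\ge1$.

For $t<\frac12$ put $\theta=s^2$ and
$$
S=\theta+4(1-\theta)\sin^2\pi x,\qquad f=bS,\qquad w=-\dot\theta\,\frac{\sin2\pi x}{2\pi S}.
$$
The continuity equation follows from the identity $\partial_x\big(b\,\tfrac{\sin2\pi x}{2\pi}\big)=b\,(1-4\sin^2\pi x)$.

At $t=\frac12$ we reach $b_+(x)+b_+(-x)$, where $b_+=2\sin^2(2\pi x)\mathbf 1_{[0,1/2]}$ is a blob of mass $\frac12$. For $t>\frac12$ put
$$
f=b_+(x-s)+b_+(-x-s),\qquad w=\dot s\,\zeta(x/s),
$$
where $\zeta$ is smooth and odd, with $\zeta=1$ on $[1,\infty)$. The continuity equation holds again. Since $f$ and its first derivatives match at $t=\frac12$, we have $f\in W^{2,\infty}$.

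It remains to estimate $w$ when $r=|t-\frac12|$ is small. For $t<\frac12$ we have $S\ge s^2+\sin^2\pi x$ and
$$
|\partial_t^j\theta|\le C_jr^{-2j}s^2,\qquad|\partial_t^jS|\le C_jr^{-2j}S,\qquad|\partial_x\partial_t^jS|\le C_jr^{-2j}S^{1/2}.
$$
For $t>\frac12$, each time derivative costs a factor $O(r^{-2})$, because $\zeta'$ has compact support. On both sides we obtain
$$
|\partial_t^jw|\le C_jr^{-2j-2}s,\qquad|\partial_x\partial_t^jw|\le C_jr^{-2j-2}.
$$
By interpolation, $\|\partial_t^jw(t)\|_{C^\alpha}\le C_jr^{-2j-2}s^{1-\alpha}$, which tends to $0$ as $r\to0$. ∎

A *configuration* is a finite family of blobs with pairwise disjoint supports in $Q$, each carrying a colour $0$, $1$ or $2$.

A *move* changes a configuration during a time interval $I$ as follows. One blob, or a pair of the same colour, evolves as
$$
\varrho(t,x)=f(t,x_i)\,g\big((x_j)_{j\ne i}\big),
$$
where $(f,w)$ is a motion on $I$ and $g$ is a blob in $d-1$ variables. The support of $\varrho$ stays in a closed box $P\subset Q$ that is disjoint from the other blobs. The other blobs stay at rest.

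Choose $\chi\in C_c^\infty(Q)$ equal to $1$ near $P$ and to $0$ near the other blobs. The *potential of the move* is
$$
\psi(t,x)=\chi(x)\int_0^{x_i}w(t,\xi)\,d\xi .
$$
It belongs to $C^{1,\alpha}(\mathbb R^{1+d})$ and vanishes for $t\notin I$. During the move, the density of each colour solves the continuity equation with velocity $\nabla\psi$.

**Lemma 10.** *Two configurations with the same total mass in each colour are joined, in any prescribed time interval, by finitely many consecutive moves.*

*Proof.* A blob can be shrunk and then halved inside its own box, and moves are reversible. So we may assume that all blobs in both configurations have the same mass. Pair them off by colour.

Since $d\ge2$, the centres can be moved one at a time along axis-parallel polygonal paths in $Q$ that avoid the other centres. Move them first to distinct auxiliary points and then to their targets. If the blobs are first shrunk to sufficiently small cubes, they can follow these finitely many paths without contact. Finally expand them to their target shapes. ∎

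### 4.2 The recursion

Choose $\gamma$ with $2/m<\gamma<1-\alpha$. For a large integer $N$ put
$$
\lambda=2^{-N},\qquad k=2^{\lfloor\gamma N\rfloor},\qquad\tau=\frac1{2k+1},\qquad K=(2\lambda)^{-d},\qquad\delta=\frac{2^d}k .
$$
Both $\tau$ and $\delta$ are comparable to $\lambda^\gamma$. We may therefore fix $N$ so that
$$
kK\delta\lambda^d=1,\qquad\lambda^{1-\alpha}<\tau,\qquad\delta^{m/2}<\lambda,\qquad\delta^{m-1}<\lambda^{1+\alpha}. \tag{12}
$$
The last inequality follows from the one before it, since $2-2/m>1+\alpha$.

Fix blobs $\beta_0,\beta_1,\beta_2$ of mass $1$ with disjoint supports in $Q$. A *process* is a quadruple $X=(\varrho^0,\varrho^1,\varrho^2,\psi)$ of functions on $\mathbb R^{1+d}$ such that:

- $0\le\varrho^i\in W^{2,\infty}$, $\ \varrho^i\varrho^j=0$ for $i\ne j$, and $\psi\in C^{1,\alpha}$;
- $X$ vanishes for $x$ outside a compact subset of $Q$;
- $X=(\beta_0,0,0,0)$ for $t\le0$, and $X=(0,\beta_1,\beta_2,0)$ for $t\ge1$.

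No equation is imposed. With a smooth step $\vartheta(t)$ rising from $0$ to $1$ on $[0,1]$, an example is
$$
X_0=\big((1-\vartheta)\beta_0,\ \vartheta\beta_1,\ \vartheta\beta_2,\ 0\big).
$$

Divide $(0,1)^d$, up to a null set, into $K$ disjoint cubes $y_l+\lambda Q$. For $1\le j\le k$ let $t_j=(2j-1)\tau$ and $I_j=(t_j,t_j+\tau)$. The $kK$ sets $I_j\times(y_l+\lambda Q)$ are the *cells of generation one*.

Given a process $X$, define $\mathcal TX$ by three rules.

1. On the cell $I_j\times(y_l+\lambda Q)$, set
$$
\mathcal TX=\Big(\delta\varrho^0,\ \delta\varrho^1,\ \delta\varrho^2,\ \frac{\lambda^2}\tau\psi\Big)\Big(\frac{t-t_j}\tau,\frac{x-y_l}\lambda\Big).
$$
2. For $t\in I_j$ and outside the cells, the potential is zero and there is a fixed configuration at rest in $(-1,0)^d$. It consists of $k-j$ blobs of colour $0$ and $j-1$ blobs of each other colour, all of mass $1/k$.
3. On each of the $k+1$ remaining subintervals of $[0,1]$, use Lemma 10 to join the configurations at its two ends. For $t\le0$ and $t\ge1$, use the values prescribed for a process.

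Rule 3 can be carried out. Indeed $K\delta\lambda^d=1/k$, so the masses of the three colours are
$$
\tfrac1k(k-j+1,\ j-1,\ j-1)\ \text{ at the start of }I_j,\qquad\tfrac1k(k-j,\ j,\ j)\ \text{ at its end}.
$$
The configurations to be joined do not depend on $X$. We fix the finitely many moves once and for all, and call them the *basic moves*. Then $\mathcal TX$ is a process, and outside the cells it does not depend on $X$.

Let $X_n=\mathcal T^nX_0$. Iterating the affine maps in rule 1 gives $(kK)^n$ disjoint cells of generation $n$. Each is a copy of the cell $(0,1)\times Q$ of generation zero, scaled by $\tau^n$ in time and by $\lambda^n$ in space. Since $\tau\ge\lambda$, we have the following estimate.

> **(S)** Let $\beta\in\{0,\alpha\}$. Take functions that vanish outside $(0,1)\times Q$ and have $C^{1,\beta}(\mathbb R^{1+d})$ norm at most $1$. Transplant them to distinct cells of generation $n$. Then their sum has $C^{1,\beta}$ norm at most $C\lambda^{-n(1+\beta)}$.

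The number of cells does not enter, because at most two summands contribute to any Hölder quotient.

For $\nu\ge1$, the difference $(\varrho^i_{n+1})^\nu-(\varrho^i_n)^\nu$ is $\delta^{n\nu}$ times the sum of the transplants of the fixed $W^{2,\infty}$ function $(\varrho^i_1)^\nu-(\varrho^i_0)^\nu$. The same holds for $\psi_{n+1}-\psi_n$, with factor $(\lambda^2/\tau)^n$ and the function $\psi_1-\psi_0$. Hence
$$
\begin{aligned}
\|\psi_{n+1}-\psi_n\|_{C^{1,\alpha}}&\le C\big(\lambda^{1-\alpha}/\tau\big)^n,\\
\|(\varrho^i_{n+1})^{m-1}-(\varrho^i_n)^{m-1}\|_{C^{1,\alpha}}&\le C\big(\delta^{m-1}/\lambda^{1+\alpha}\big)^n,\\
\|(\varrho^i_{n+1})^{m/2}-(\varrho^i_n)^{m/2}\|_{C^1}&\le C\big(\delta^{m/2}/\lambda\big)^n .
\end{aligned}
$$
All three ratios are less than $1$ by (12). So $X_n$ converges uniformly to a limit $(\varrho^0,\varrho^1,\varrho^2,\psi)$, supported in $\mathbb R\times\overline Q$, with
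$$
\psi,\ (\varrho^i)^{m-1}\in C^{1,\alpha},\qquad(\varrho^i)^{m/2}\in C^1,\qquad\varrho^i\varrho^j=0\quad(i\ne j). \tag{13}
$$

### 4.3 The equations

We claim that, in distributions on $\mathbb R^{1+d}$,
$$
\partial_t(\varrho^0+\varrho^i)+\operatorname{div}\big((\varrho^0+\varrho^i)\nabla\psi\big)=0\qquad\text{for both }i=1\text{ and }i=2. \tag{14}
$$

Fix $i$, and let $E(X)$ denote the left side of (14) for a process $X$. Moves and resting blobs contribute nothing to $E(\mathcal TX)$. No terms arise on the boundaries of the cells, because the densities are continuous in time and vanish near the lateral boundaries. So $E(\mathcal TX)$ is $\delta/\tau$ times the sum of the transplants of $E(X)$.

It follows that $E(X_n)$ is $(\delta/\tau)^n$ times the sum of the transplants of
$$
E(X_0)=\vartheta'(t)\,(\beta_i-\beta_0).
$$
This function has zero spatial mean at each time. For a test function $\varphi$ we therefore get
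$$
|\langle E(X_n),\varphi\rangle|\le C(kK\delta\lambda^d)^n\,\lambda^n\|\nabla\varphi\|_\infty=C\lambda^n\|\nabla\varphi\|_\infty .
$$
Letting $n\to\infty$ proves (14).

Now set
$$
u=\varrho^0+\varrho^1,\qquad v=\varrho^0+\varrho^2,\qquad\Phi=\psi+\frac m{m-1}\sum_{i=0}^2(\varrho^i)^{m-1}.
$$
On the open set $\{u>0\}$ the sum equals $u^{m-1}$, by (13). On $\{u=0\}$ we have $\nabla u^m=0$. Thus
$$
\nabla u^m-u\nabla\Phi=-u\nabla\psi\qquad\text{everywhere},
$$
and the same holds for $v$. By (14), both $u$ and $v$ solve (1) with $V=\nabla\Phi$. Moreover
$$
u(0)=v(0)=\beta_0,\qquad u(1)=\beta_1,\qquad v(1)=\beta_2 .
$$

For general $\Omega$ and $T$, first translate and dilate the variables, multiplying the densities and $\psi$ by the corresponding constants. This preserves (13), (14) and the masses. Then define $\Phi$ by the same formula. ∎

## 5. Time-independent potentials: proof of Theorem 3

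We keep the objects of Section 4, with $d\ge2$, and build the example in $\mathbb R^{1+d}$. The variable $t$ becomes a space variable. Equation (14) then says that two fluxes parallel to $(1,\nabla\psi)$ are divergence free. After stretching $t$, we turn this direction field into a gradient by means of an integrating factor.

### 5.1 Two stationary solutions

Let $w$ be the velocity of a basic move on the interval $I$, and let $0<\kappa\le1$. We solve
$$
\partial_\xi\phi_\kappa=w\,(1+\kappa^2\partial_t\phi_\kappa)\quad\text{on }\mathbb R\times[-1,1],\qquad\phi_\kappa(t,0)=0. \tag{15}
$$
Let $\Theta(\xi')=\Theta(\xi';t,\xi)$ solve $\Theta'=-\kappa^2w(\Theta,\xi')$ with $\Theta(\xi)=t$, and put
$$
\phi_\kappa(t,\xi)=\int_0^\xi w(\Theta(\xi'),\xi')\,d\xi'.
$$
Then $t+\kappa^2\phi_\kappa=\Theta(0;t,\xi)$ is constant along characteristics, which is (15).

All $t$-derivatives of $w$ are bounded and continuous. Differentiating the ODE shows that every $\partial_t^j\phi_\kappa$ is bounded and that
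$$
1+\kappa^2\partial_t\phi_\kappa=\partial_t\Theta(0;t,\xi)\ge c>0,
$$
uniformly in $\kappa$. Differentiating (15) in $t$ then shows first that each $\partial_t^j\phi_\kappa$ is Lipschitz, and next that its $\xi$-derivative lies in $C^\alpha$. So $\phi_\kappa$ and $\partial_t\phi_\kappa$ are bounded in $C^{1,\alpha}$, uniformly in $\kappa$. They vanish for $t\notin I$, since the characteristics there are constant.

The *moves of generation $n$* are the copies of the basic moves in the cells of generation $n$. Each takes place in the corresponding copy of $(\operatorname{int}I)\times Q$. These open sets are pairwise disjoint, over all moves of all generations. The function $\psi$ is the sum of the potentials of all the moves.

Define $\tilde\psi$ as the same sum, with the potential of each move of generation $n$ replaced by the transplant of
$$
(\lambda^2/\tau)^n\,\chi(x)\,\phi_{\kappa_n}(t,x_i),\qquad\kappa_n=\kappa\,(\lambda/\tau)^n\le1 .
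$$
By (S) and (12), $\tilde\psi$ is bounded in $C^{1,\alpha}$ uniformly in $\kappa$. For small $\kappa$, the function $a=1+\kappa^2\partial_t\tilde\psi$ therefore takes values in $[\frac12,2]$.

On the moving density of a move of generation $n$, the function $a$ equals the transplant of $1+\kappa_n^2\partial_t\phi_{\kappa_n}$. Hence (15) gives
$$
\nabla_x\tilde\psi=a\,\nabla_x\psi\qquad\text{on }\{\varrho^0+\varrho^1+\varrho^2>0\}. \tag{16}
$$
At the points of this set that belong to no moving density, both sides vanish and $a=1$.

Put $\tilde\varrho^i=\varrho^i/a$. The difference $(\tilde\varrho^i)^{m-1}-(\varrho^i)^{m-1}$ is the sum, over the moves of colour $i$, of the transplants of
$$
\delta^{n(m-1)}\,\varrho^{m-1}\big[(1+\kappa_n^2\partial_t\phi_{\kappa_n})^{1-m}-1\big],
$$
where $\varrho$ is the moving density of the basic move. By (S) and (12),
$$
\tilde p=\frac m{m-1}\sum_{i=0}^2(\tilde\varrho^i)^{m-1}
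$$
is bounded in $C^{1,\alpha}$ uniformly in small $\kappa$.

In the coordinates $(z,x)\in\mathbb R^{1+d}$ define
$$
\Phi(z,x)=z+\kappa\tilde\psi(\kappa z,x)+\tilde p(\kappa z,x),\qquad U^i(z,x)=(\tilde\varrho^0+\tilde\varrho^i)(\kappa z,x)\quad(i=1,2).
$$
Then $V=\nabla\Phi\in C^\alpha(\mathbb R^{1+d})$. Since $\partial_z\Phi=1+O(\kappa)$, we can fix $\kappa$ so that
$$
\partial_z\Phi\ge\tfrac12 . \tag{17}
$$
The pressure cancels as in Section 4.3, and (16) gives
$$
U^iV-\nabla(U^i)^m=\big[(\varrho^0+\varrho^i)\,(1,\ \kappa\nabla_x\psi)\big](\kappa z,x).
$$
This field is divergence free by (14). So $U^1$ and $U^2$ are bounded, uniformly continuous stationary solutions in the sense of distributions. They vanish for $x\notin\overline Q$, and
$$
U^1=U^2=\beta_0(x)\ \text{ for }z\le0,\qquad\min(U^1,U^2)=0\ \text{ for }z\ge1/\kappa. \tag{18}
$$

### 5.2 A solution below each stationary solution

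No comparison principle is available for $V$. Instead we approximate $V$ in a way adapted to the given stationary solution.

**Lemma 11.** *Work on a Euclidean space, with $m>2$ and $V$ bounded and continuous. Let $U\ge0$ be bounded and uniformly continuous, with $\Delta U^m=\operatorname{div}(UV)$. Let $\rho_0\in C_c^\infty$ satisfy $0\le\rho_0\le U$. Then (1) has a global weak solution $0\le u\le U$ with datum $\rho_0$, and $\nabla u^{m-1/2}$ is square integrable on every finite time interval.*

*Proof.* Put
$$
U_n=(\omega_{1/n}*U^m+\varepsilon_n)^{1/m},\qquad V_n=\frac{\omega_{1/n}*(UV)}{U_n},
$$
where $\varepsilon_n\downarrow0$ is chosen so that $U_n>U$. These functions are smooth, and $\Delta U_n^m=\operatorname{div}(U_nV_n)$. Jensen's inequality gives $|V_n|\le\|V\|_\infty$. Also $U_n\to U$ uniformly, and $V_n\to V$ pointwise on $\{U>0\}$.

Let $\eta_n=\min_{\overline{B_n}}(U_n-U)>0$. For large $n$, solve the equation with drift $V_n$ in the ball $B_n$, with initial value $\rho_0+\eta_n$ and Dirichlet value $\eta_n$. For large $C_n$, the function $\eta_ne^{-C_nt}$ is a positive subsolution, and $U_n$ is a supersolution. The classical theory of uniformly parabolic quasilinear equations [LSU, Ch. V] gives a global solution $u_n$ between them.

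Multiply the equation by $\zeta^2u_n^{m-1}$, where $\zeta\in C_c^\infty(B_n)$. Young's inequality gives
$$
\iint\zeta^2|\nabla u_n^{m-1/2}|^2\le C\int\zeta^2u_n(0)+C\iint u_n\,(\zeta^2+|\nabla\zeta|^2), \tag{19}
$$
with $C$ independent of $n$ and $\zeta$. So, for fixed $\zeta$ and $T$, the sequence $\zeta u_n^m$ is bounded in $L^2_tH^1$, and $\partial_t(\zeta u_n)$ is bounded in $L^2_tH^{-1}$.

By the Aubin–Lions lemma, a subsequence of $\zeta u_n$ converges in $L^2_tH^{-1}$. Moreover,
$$
\iint\zeta^2|u_n-u_l|^{m+1}\le\iint\zeta^2(u_n-u_l)(u_n^m-u_l^m)\le C\|\zeta(u_n-u_l)\|_{L^2_tH^{-1}} .
$$
Hence a diagonal subsequence converges a.e. to some $u$ with $0\le u\le U$. Then $u_nV_n\to uV$ a.e. and boundedly; on $\{U=0\}$ this holds because $u_n\to0$. So $u$ satisfies (2).

Testing with $\exp(-\varepsilon\sqrt{1+|\cdot|^2})$, applying Gronwall's lemma and letting $\varepsilon\to0$ gives $\int u(t)\le\int\rho_0$. Finally, pass to the limit in (19) and let $\zeta$ run through cutoffs of expanding balls. ∎

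### 5.3 Conclusion

Choose a nonzero $\rho_0\in C_c^\infty(\{z<0\})$ with $0\le\rho_0\le\beta_0(x)$. By (18) and Lemma 11 there are global solutions $u\le U^1$ and $v\le U^2$ with this datum. Both are bounded energy solutions and $L^m$-weak solutions. By Remark 7, both are continuous with values in $L^1$.

Suppose that $u=v$ for all times. By (18), $u$ is then supported in $(-\infty,1/\kappa]\times\overline Q$, so $M(t)=\int u(t)e^z$ is bounded. Testing the equation with $e^z$, cut off as $z\to-\infty$, and using (17), we get
$$
M'(t)=\int\big(u^m+u\,\partial_z\Phi\big)e^z\ge\tfrac12M(t).
$$
Since $M(0)>0$, this contradicts the boundedness of $M$. Hence $u\ne v$. ∎
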